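# SEQUENTIAL CHANGE-POINT DETECTION WITH NO PRICE FOR AN UNKNOWN PRE-CHANGE DISTRIBUTION

Claude

*Autonomous unpublished manuscript*

Fix a bound on the worst case detection delay at each post-change distribution, and let $\Gamma_\theta$ be the largest mean time to false alarm available to a statistician who knows the pre-change distribution $f_\theta$. For unknown $\theta$, Mei (2006) attained $\log\Gamma_\theta$ to first order, and to within $O(\sqrt a)$ for delay $a$ in one-parameter exponential families. We show that $\Gamma_\theta$ itself can be attained: one procedure meets all the delay bounds exactly and has mean time to false alarm $(1-o(1))\Gamma_\theta$, uniformly in $\theta$. Both families of distributions may be nonparametric. We assume a tail condition, an entropy condition and a separation condition, and show that each is needed. For exponential families we evaluate $\Gamma_\theta$ up to a constant factor. The $\sqrt a$ term turns out to be unavoidable for open-ended tests, but not for change detection.

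**1. Introduction.** Independent observations $X_1,X_2,\ldots$ arrive one at a time. Before an unknown time $\nu$ they have density $f_\theta$, $\theta\in\Theta$, and from $\nu$ on they have density $g_\lambda$, $\lambda\in\Lambda$. A detection procedure $N$ should stop soon after $\nu$, and its mean time to false alarm $\mathbf E_\theta N$ should be large. When both densities are known, Page's CUSUM procedure [14] is exactly optimal for Lorden's worst case delay [9, 13].

For unknown $\theta$, Mei [11] proposed to prescribe the delay and to make $\mathbf E_\theta N$ large at every $\theta$. Write $I(\lambda,\theta)$ for the Kullback–Leibler number. For compact $\Theta$ and $\Lambda$, his Theorem 3.1 gives procedures with delay asymptotic to $a/q(\lambda)$ and with $\log\mathbf E_\theta N\sim ap(\theta)$, where $p(\theta)=\inf_\lambda I(\lambda,\theta)/q(\lambda)$. For a one-parameter exponential family and a single $\lambda$, his Theorem 2.2 reduces the error to $O(\sqrt a)$, and he remarks that an error of this order is the cost of treating all $\theta$ together.

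As far as we know, these are still the sharpest results for that formulation. Ram and Ramdas [17] prove a general first-order lower bound under a constraint on $\inf_\theta\mathbf E_\theta N$, and attain it for bounded means. Degenne and Serré [1] find the first-order rates of open-ended tests for general null hypotheses. The use of pre-change data to learn $\theta$ appears in [4, 16], and Saha and Ramdas [18] obtain first-order optimal delays in this way for late changes. Higher-order results for composite $\Lambda$, such as [2, 15, 19], take $\theta$ to be known.

EXAMPLE 1.1 (Normal mean). Table 1 of [11] concerns a change in a normal mean from $\theta\in[-1,-0.5]$ to $0$, with delay 20. At $\theta=-1$, Mei's procedure has a mean time to false alarm of about 84,000, against about 118,000 for the CUSUM procedure tuned to the true $\theta$. No single procedure matches the tuned CUSUM procedures at all $\theta$. As the delay grows, the ratio of the two figures tends to zero for Mei's procedure. We construct a procedure for which it tends to one, uniformly in $\theta$.

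Our main result, Theorem 3.1, extends this to general families and arbitrary delay bounds. The starting point is that false alarms are exponentially rare, so a short initial part of the run suffices to learn $\theta$ very accurately. A wrong estimate does not hurt the delay if every rule that can be selected meets the delay bounds. Two difficulties remain. An optimal rule for known $\theta$ has no known form when $\Lambda$ is composite, and it must be made insensitive to errors in $\theta$. The small delay caused by this modification must then be recovered. For the second step we prove a converse to Lorden's construction of detection procedures from open-ended tests.

Section 2 treats the one-parameter problem by an explicit procedure. Section 3 contains the general theorem and shows that its assumptions are needed. Section 4 evaluates the optimum in exponential families, and Section 5 proves the converse just mentioned. All results are asymptotic, and we make no claim about moderate delays.

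We now fix notation. Densities are taken with respect to a $\sigma$-finite measure $\mu$ on a standard Borel space $\mathcal X$, and $\|f-f'\|=\frac12\int|f-f'|\,d\mu$. Under $\mathbf P^{(\nu)}_{\theta,\lambda}$ the change occurs at $\nu$. Under $\mathbf P_\theta$ and $\mathbf P_\lambda$ the observations are i.i.d. with densities $f_\theta$ and $g_\lambda$. We allow randomization: $\mathcal F_n$ is generated by $X_1,\ldots,X_n$ and independent uniform variables $U_0,\ldots,U_n$. Procedures and open-ended tests are stopping times with values in $\{1,2,\ldots,\infty\}$. The worst case delay is

$$\overline{\mathbf E}_{\theta,\lambda}N=\sup_{\nu\ge1}\operatorname{ess\,sup}\mathbf E^{(\nu)}_{\theta,\lambda}[(N-\nu+1)^+\mid\mathcal F_{\nu-1}],\qquad \overline{\mathbf E}_\lambda N=\sup_\theta\overline{\mathbf E}_{\theta,\lambda}N.$$

The letters $c$ and $C$ denote positive constants that may change from line to line and do not depend on $a$, $\theta$, $\lambda$ or the delay bounds.

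DEFINITION 1.1. A *budget* is a function $D:\Lambda\to[1,\infty)$. Let $\mathcal C_\theta(D)$ be the class of procedures $T$ with $\overline{\mathbf E}_{\theta,\lambda}T\le D(\lambda)$ for all $\lambda$. Put

$$\Gamma_\theta(D)=\sup_{T\in\mathcal C_\theta(D)}\mathbf E_\theta T,\qquad \alpha_\theta(D)=\inf\{\mathbf P_\theta(\tau<\infty):\mathbf E_\lambda\tau\le D(\lambda)\text{ for all }\lambda\}.$$

By truncation, the supremum may be restricted to bounded $T$.

We use the following standard facts. For a test $\tau$, let $\tau_n$ be its copy applied to $X_n,X_{n+1},\ldots$, with random numbers drawn from time $n$ on, and let $\tau^*=\min_n(\tau_n+n-1)$. Lorden [9] showed that $\overline{\mathbf E}_\lambda\tau^*\le\mathbf E_\lambda\tau$ and $\mathbf E_\theta\tau^*\ge1/\mathbf P_\theta(\tau<\infty)$. Together with Wald's lower bound for tests, this gives

$$\Gamma_\theta(D)\ge1/\alpha_\theta(D),\qquad \alpha_\theta(D)\ge e^{-D(\lambda)I(\lambda,\theta)}\quad\text{for every }\lambda.\tag{1.1}$$

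If $\tau$ is the first time a random walk with increments distributed as $Y$ reaches $B>0$, then Ville's inequality and Lorden's overshoot bound [8] give

$$\mathbf P(\tau<\infty)\le e^{-B}\ \text{ if }\mathbf Ee^Y\le1,\qquad \mathbf E\tau\le\frac B{\mathbf EY}+\frac{\mathbf E(Y^+)^2}{(\mathbf EY)^2}\ \text{ if }\mathbf EY>0.\tag{1.2}$$

Finally, let $T\in\mathcal C_\theta(D)$, and let $H\subset\{T>n\}$ be an event in $\mathcal F_n$ of positive $\mathbf P_\theta$-probability. We may simulate a history of length $n$ from $\mathbf P_\theta(\cdot\mid H)$ and let $T$ continue from it on the real observations. This *continuation* again belongs to $\mathcal C_\theta(D)$. Hence

$$\mathbf E_\theta[T-n\mid\mathcal F_n]\le\Gamma_\theta(D)\quad\text{a.s. on }\{T>n\}.\tag{1.3}$$

**2. Simple post-change hypotheses.** In this section $f_\xi(x)=\exp(\xi x-b(\xi))$ is a one-parameter exponential family, $\Theta=[\theta_0,\theta_1]$, and $g_\lambda=f_\lambda$ for one value $\lambda>\theta_1$. The parameters $\theta_0<\theta_1<\lambda$ are interior to the natural parameter space.

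2.1. *Open-ended tests.* Let $\ell_n(\theta)=\sum_{i\le n}\log(f_\lambda(X_i)/f_\theta(X_i))$. Mei's test $M(a)$ stops as soon as $\ell_n(\theta)\ge I(\lambda,\theta)a$ for both $\theta=\theta_0$ and $\theta=\theta_1$. By equation (2.6) and Theorem 2.1 of [11],

$$\mathbf P_\theta(M(a)<\infty)\le e^{-I(\lambda,\theta)a}\quad(\theta\in\Theta),\qquad \mathbf E_\lambda M(a)=a+(C_0+o(1))\sqrt a,\tag{2.1}$$

where

$$C_0=\Big(\frac{\lambda-\theta_1}{I(\lambda,\theta_1)}-\frac{\lambda-\theta_0}{I(\lambda,\theta_0)}\Big)\sqrt{\frac{b''(\lambda)}{2\pi}}>0.$$

We first check that no test improves on $C_0$. Related higher-order results for finitely many hypotheses are in [7, 10].

THEOREM 2.1. *If $\mathbf P_\theta(N(a)\le2a)\le\exp\{-I(\lambda,\theta)a+o(\sqrt a)\}$ for $\theta=\theta_0,\theta_1$, then $\mathbf E_\lambda N(a)\ge a+(C_0+o(1))\sqrt a$.*

PROOF. Fix $\varepsilon>0$ and put $a'=a-\varepsilon\sqrt a$ and $N=N(a)$. For either endpoint $\theta$, a change of measure gives

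$$\mathbf P_\lambda(N\le2a,\ \ell_N(\theta)<I(\lambda,\theta)a')\le e^{I(\lambda,\theta)a'}\mathbf P_\theta(N\le2a)=o(1/a).$$

Outside these two events, $N\ge\min(M(a'),2a)$. Chernoff's bound gives $\mathbf E_\lambda(M(a')-2a)^+\to0$. Thus $\mathbf E_\lambda N\ge\mathbf E_\lambda M(a')-o(1)$. Apply (2.1) and let $\varepsilon\to0$. $\square$

REMARK. Mei's detection procedure $M^*(a)=M(a)^*$ satisfies the hypothesis of Theorem 2.1, so its delay is $a+(C_0+o(1))\sqrt a$. For large $a$ it stops whenever a block of $n=\lceil a\rceil$ observations has a sum exceeding $nb'(\lambda)$ by between $\varepsilon\sqrt a$ and $2\varepsilon\sqrt a$. By a change of measure and the central limit theorem, a given block does so with $\mathbf P_\theta$-probability at least $\exp\{-I(\lambda,\theta)a-O(\varepsilon\sqrt a)\}$. Hence $\log\mathbf E_\theta M^*(a)=I(\lambda,\theta)a+o(\sqrt a)$. By (1.1) and (1.2), $M^*(a)$ falls short of the optimum for its own delay by a factor of at least $\exp\{(C_0+o(1))I(\lambda,\theta)\sqrt a\}$.

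2.2. *Change-point detection.* Theorem 2.1 constrains only the beginning of the run, and the following construction takes advantage of this. Take a test $\tau$, an integer $n_0$, finitely many procedures $R_j$, and an index $\hat\jmath$ computed from $X_1,\ldots,X_{n_0}$. Apply $R_{\hat\jmath}$ to $X_{n_0+1},X_{n_0+2},\ldots$, and put

$$N=\min\{G,\ n_0+R_{\hat\jmath}\},\qquad G=\min_{n\le n_0}(\tau_n+n-1).\tag{2.2}$$

The next lemma holds for general $\Theta$ and $\Lambda$.

LEMMA 2.1. *If $\mathbf E_\lambda\tau\le D(\lambda)$ and $\overline{\mathbf E}_\lambda R_j\le D(\lambda)$ for all $\lambda$ and $j$, then $\overline{\mathbf E}_\lambda N\le D(\lambda)$ for all $\lambda$. If also $\Gamma_\theta(D)<\infty$, then*

$$\mathbf E_\theta N\ge\mathbf E_\theta R_{\hat\jmath}-n_0\mathbf P_\theta(\tau<\infty)\,\Gamma_\theta(D).$$

PROOF. For $\nu\le n_0$ the delay is at most $\tau_\nu$. For $\nu>n_0$ the index $\hat\jmath$ is $\mathcal F_{\nu-1}$-measurable, so the bound for $R_{\hat\jmath}$ applies. Next,

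$$R_{\hat\jmath}-N\le(n_0+R_{\hat\jmath}-\max(G,n_0))^+\mathbf 1\{G<\infty\}.$$

By (1.3), the right side has mean at most $\mathbf P_\theta(G<\infty)\Gamma_\theta(D)$. $\square$

Let $T_{\rm CM}(\theta,B)$ be the CUSUM procedure for $f_\theta$ against $f_\lambda$ with boundary $B$. Let $B(\theta)$ be the largest boundary for which its delay is at most $a$. This exists because the stopping time is left-continuous in $B$.

Fix $\kappa\ge1$ and $C'>C_0$, and put $n_0=\lceil a^{2\kappa+2}\rceil$. Let $\hat\theta$ maximize the likelihood of $X_1,\ldots,X_{n_0}$ over $\Theta$. Let $\tilde\theta$ be the smallest point of the grid $\{\theta_1-ja^{-\kappa}:j\ge0\}$ that is at least $\min(\hat\theta+a^{-\kappa},\theta_1)$. Define $N(a)$ by (2.2), with

$$\tau=M(a-C'\sqrt a),\qquad R_{\hat\jmath}=T_{\rm CM}(\tilde\theta,B(\tilde\theta)).$$

This procedure is not randomized.

THEOREM 2.2. *For all large $a$, $\overline{\mathbf E}_\lambda N(a)\le a$, and the following hold for all $\theta\in\Theta$.*

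(i) $\mathbf E_\theta N(a)\ge c\,e^{I(\lambda,\theta)a}$.

(ii) $\mathbf P_\theta(N(a)\le t)\le2t\exp\{-I(\lambda,\theta)(a-C'\sqrt a)\}$ *for all $t\ge1$.*

(iii) *If the distributions have no atoms and $\kappa$ is large enough, then $\mathbf E_\theta N(a)/\Gamma_\theta(a)\to1$ uniformly in $\theta$.*

PROOF OF THE DELAY BOUND, (i) AND (ii). The delay bound follows from (2.1) and Lemma 2.1. Since $\hat\theta$ is a Lipschitz function of the sample mean, Chernoff's bound gives

$$\mathbf P_\theta(\theta\le\tilde\theta\le\theta+3a^{-\kappa})\ge1-2e^{-ca^2}.\tag{2.3}$$

On this event, (1.2) gives $B(\tilde\theta)\ge I(\lambda,\tilde\theta)a-C\ge I(\lambda,\theta)a-C$. Also, the increasing function $f_\lambda/f_{\tilde\theta}$ has $\mathbf P_\theta$-mean at most one, because the family is stochastically increasing. Applying (1.2) to each starting point of the CUSUM statistic, we get

$$\mathbf P_\theta(N(a)\le t)\le\min(t,n_0)e^{-I(\lambda,\theta)(a-C'\sqrt a)}+2e^{-ca^2}+Cte^{-I(\lambda,\theta)a}.$$

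This implies (ii). The first two terms tend to zero uniformly in $t$, which gives (i). $\square$

Part (iii) is proved in Section 4.

REMARK. Increasing $a$ by a constant in (i) gives $\mathbf E_\theta N\ge e^{I(\lambda,\theta)a}$ for all $\theta$, with delay $a+O(1)$. So the $\sqrt a$ term in Theorem 2.2 of [11] can be removed, contrary to the remark after Corollary 2.2 there. The gain does not come at the expense of early false alarms: by Theorem 2.1, no procedure with delay $a$ satisfies (ii) with $C'<C_0$.

**3. Composite post-change hypotheses.** Now $\Theta$ and $\Lambda$ are arbitrary nonempty index sets. Put

$$\psi(t)=\sup_{\theta,\lambda}\mathbf P_\lambda\Big(\log\frac{g_\lambda(X_1)}{f_\theta(X_1)}>t\Big).$$

ASSUMPTION B1. $t^2\psi(t)\to0$ as $t\to\infty$.

ASSUMPTION B2. For some $s>0$ and all small $\delta$, there is a set of at most $\exp(\delta^{-s})$ densities that contains a point within distance $\delta$ of every $f_\theta$.

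ASSUMPTION B3. For some $k$ and some measurable $\phi:\mathcal X^k\to[0,1]$, we have $\sup_\theta\mathbf E_\theta\phi<\inf_\lambda\mathbf E_\lambda\phi$.

Assumption B1 holds if the squared log-likelihood ratios are uniformly integrable. Assumption B2 holds if $\Theta$ is a bounded Euclidean set and $\theta\mapsto f_\theta$ is Hölder continuous. It also holds for densities on a cube with bounded Hölder norm. Assumption B3 holds if the two families are totally bounded and at positive distance from each other.

THEOREM 3.1. *Assume* B1–B3 *and fix $K\ge1$. There are $\varepsilon>0$ and $C$ such that, for all large $a$ and every budget $D$ with values in $[a/K,Ka]$, some procedure $N$ satisfies*

$$\overline{\mathbf E}_\lambda N\le D(\lambda)\qquad\text{for all }\lambda\in\Lambda,\tag{3.1}$$

$$1-Ca^2\{\psi(\varepsilon a)+e^{-\varepsilon a}\}\le\frac{\mathbf E_\theta N}{\Gamma_\theta(D)}\le1\qquad\text{for all }\theta\in\Theta.\tag{3.2}$$

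*In particular, the ratio tends to one uniformly in $\theta$ and $D$. Moreover, the $\mathbf P_\theta$-distribution of $N/\Gamma_\theta(D)$ converges, with the same uniformity, to the standard exponential distribution.*

REMARK. The theorem describes the whole trade-off. Any procedure whose delays lie in $[a/K,Ka]$ is matched by $N$ at every $\lambda$, and up to a factor $1-o(1)$ at every $\theta$, even if it was designed for that $\theta$. The relative loss is exponentially small when $\psi$ decays exponentially. The exponential limit shows that the mean is a faithful summary of the run length, which is not automatic [12].

REMARK. The procedure $N$ is randomized. It is assembled from nearly optimal procedures for known $\theta$, so it is only as explicit as they are.

3.1. *Proof of the main result.* Subtract from $\phi$ a number strictly between the two sides of B3, and multiply by a small positive constant. This gives $v:\mathcal X^k\to[-1,1]$ and $h<1$ with

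$$\mathbf E_\theta e^{v}\le h,\qquad\mathbf E_\lambda e^{-v}\le h\qquad\text{for all }\theta,\lambda.\tag{3.3}$$

Cut the data into blocks of length $k$. For $0<x<1$, let $\sigma(x)$ be the number of observations taken until the sum of $v$ over the blocks reaches $\log(1/x)$. For $x\ge1$, let $\sigma(x)=0$. Since $\mathbf E_\lambda v\ge\log(1/h)$, (1.2) gives

$$\mathbf P_\theta(\sigma(x)<\infty)\le x,\qquad\mathbf E_\lambda\sigma(x)\le C\{1+\log(1/x)\}\mathbf 1\{x<1\}.\tag{3.4}$$

Choose $c_0>0$ so that $\mathbf E_\lambda\sigma(e^{-c_0a})\le a/K$ for all $\lambda$ and all large $a$. By (1.1), every budget in the theorem satisfies

$$\Gamma_\theta(D)\ge e^{c_0a}.\tag{3.5}$$

The next result, proved in Section 5, reverses Lorden's construction and gains a fixed amount of time in doing so.

PROPOSITION 3.1. *Assume* B3 *and $\int_0^\infty\psi(t)\,dt<\infty$. There is a constant $A\ge1$, depending only on $k$, $h$ and $\psi$, with the following property. If $T\in\mathcal C_\theta(D)$ is bounded and $m=\mathbf E_\theta T\ge4A$, then some test $\tau$ satisfies*

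$$\mathbf P_\theta(\tau<\infty)\le A/m,\qquad\mathbf E_\lambda\tau\le D(\lambda)-\tfrac14\quad\text{for all }\lambda.$$

Combining this with (1.1), we obtain

$$1\le\alpha_\theta(D)\Gamma_\theta(D)\le4A,\qquad\Gamma_\theta(D)\le4A\,e^{D(\lambda)I(\lambda,\theta)}\quad\text{for every }\lambda.\tag{3.6}$$

Since $I(\lambda,\theta)\le\int_0^\infty\psi$, it follows that $\sup_\theta\Gamma_\theta(D)<\infty$.

We next show that a small reduction of the budget costs little.

LEMMA 3.1. *If $\Gamma_\theta(D)>4A$ and $0\le\eta\le\frac14$, then $\Gamma_\theta(D-\eta)\ge(1-4A\eta)\Gamma_\theta(D)$.*

PROOF. Take $T$, $m$ and $\tau$ as in Proposition 3.1. At each time $n$, independently with probability $4\eta$, start a copy of $\tau$ on $X_n,X_{n+1},\ldots$. Let $T'$ be the first time that $T$ or one of these copies stops.

For a change at $\nu$, condition on whether a copy starts at $\nu$. The delay of $T'$ is then at most

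$$(1-4\eta)D(\lambda)+4\eta(D(\lambda)-\tfrac14)=D(\lambda)-\eta.$$

The copy started at $n$ is independent of $\{T\ge n\}$, so

$$\mathbf P_\theta(T'<T)\le\sum_{n\ge1}\mathbf P_\theta(T\ge n)\,\frac{4\eta A}m=4A\eta.$$

By (1.3), $\mathbf E_\theta T'\ge m-4A\eta\Gamma_\theta(D)$. Let $m$ approach $\Gamma_\theta(D)$. $\square$

The following lemma makes an arbitrary procedure insensitive to small errors in the pre-change density.

LEMMA 3.2. *Let $0<\rho\le\frac14$ and $\pi=\psi(\log(1/\rho))+3\rho$, and suppose that $\pi\sup_\lambda D(\lambda)<1$. Let $T\in\mathcal C_{\theta'}(D)$ be bounded, with $m=\mathbf E_{\theta'}T$. There is a procedure $R$ with the following properties.*

(i) *Whatever the pre-change density, its worst case delay at $\lambda$ is at most $D(\lambda)/(1-\pi D(\lambda))$.*

(ii) *If $\|f_\theta-f_{\theta'}\|\le\rho^4$, then $\mathbf E_\theta R\ge(m-1/\rho)/(1+3\rho)$.*

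(iii) *Under the same condition, $\mathbf P_\theta(R>xm)\ge e^{-x}-o(1)$ for each fixed $x>0$, as $\rho\to0$ and $\rho m\to\infty$.*

PROOF. We have

$$\sum_{n\ge0}\mathbf E_{\theta'}[(1-\rho)^{T-n};T>n]\le\frac1\rho,\qquad\sum_{n\ge0}\mathbf P_{\theta'}(T>n)=m.$$

So for some $n$, the continuation $S$ of $T$ from $\{T>n\}$ satisfies $\mathbf E_{\theta'}(1-\rho)^S\le1/(\rho m)$. It belongs to $\mathcal C_{\theta'}(D)$.

For $n\le S$ put $Z_n=\mathbf E_{\theta'}[(1-\rho)^{S-n}\mid\mathcal F_n]$, defined for every history by integrating over the future. Then $Z_n>0$, $Z_S=1$, $\mathbf EZ_0\le1/(\rho m)$, and

$$\mathbf E_{\theta'}[Z_n\mid\mathcal F_{n-1}]=Z_{n-1}/(1-\rho)\qquad(1\le n\le S).$$

The procedure $R$ runs in cycles, each using a fresh copy of $S$. Call step $n$ of a cycle *flagged* if $f_{\theta'}$ vanishes at its observation or if $Z_n>\rho^{-2}Z_{n-1}$. The cycle is *aborted* at step $n$ if that step is flagged, or if an independent coin with success probability $\rho+\rho^2$ succeeds. A new cycle then begins with the next observation. If $S$ stops at a step that is not aborted, $R$ stops.

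By Markov's inequality, the conditional $\mathbf P_{\theta'}$-probability of a flag, given the past, is at most $4\rho^2/3$.

To prove (i), split according to whether $g_\lambda/f_{\theta'}$ exceeds $1/\rho$. After the change, a flag has conditional probability at most $\psi(\log(1/\rho))+4\rho/3$, so an abort has conditional probability at most $\pi$.

The copy of $S$ in use at time $\nu$ has received only observations at which $f_{\theta'}>0$. Its history therefore almost surely avoids the $\mathbf P_{\theta'}$-null set on which its delay bound may fail. Thus the remainder of the current cycle, and likewise each later cycle, has conditional mean length at most $D(\lambda)$. Each is aborted with conditional probability at most $\pi D(\lambda)$. Summing a geometric series gives (i).

Now let $\|f_\theta-f_{\theta'}\|\le\rho^4$. At an unflagged step, $0\le Z_n\le\rho^{-2}Z_{n-1}$. Hence

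$$\mathbf E_\theta[Z_n\mathbf 1\{\text{no abort at }n\}\mid\mathcal F_{n-1}]\le(1-\rho-\rho^2)\Big(\frac1{1-\rho}+\rho^2\Big)Z_{n-1}\le Z_{n-1}.$$

So $Z$, set to zero at an abort and frozen at an alarm, is a $\mathbf P_\theta$-supermartingale. The probability $\beta$ that a cycle ends in an alarm is therefore at most $1/(\rho m)$.

Under $\mathbf P_\theta$, an abort has conditional probability at most $\rho+\rho^2+4\rho^2/3+\rho^4\le\rho+3\rho^2$. The length $L$ of a cycle thus satisfies $1-\beta\le(\rho+3\rho^2)\mathbf E_\theta L$. The cycles are i.i.d., so Wald's identity gives $\mathbf E_\theta R=\mathbf E_\theta L/\beta$, and (ii) follows.

For (iii), fix $x'>x$ and consider $J=\lceil x'\rho m\rceil$ cycles. None ends in an alarm with probability at least $e^{-x'}-o(1)$. We have $\mathbf E_\theta L\ge(1-o(1))/\rho$. Also $\mathbf E_\theta L^2\le2/\rho^2$, since $L$ is dominated by a geometric variable with parameter $\rho$. By Chebyshev's inequality, the total length of the $J$ cycles exceeds $xm$ with probability tending to one. Let $x'\downarrow x$. $\square$

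PROOF OF THEOREM 3.1. Choose $\varepsilon>0$ with $(4s+14)\varepsilon\le c_0$, and put

$$\rho=e^{-\varepsilon a},\qquad\eta=2K^2a^2\{\psi(\varepsilon a)+3\rho\},\qquad\delta=\rho^4/10,\qquad n_0=\lceil\delta^{-s-3}\rceil.$$

By B1, $\eta\to0$. For large $a$ we have $\rho\le\eta$ and $n_0e^{-c_0a}\le\rho$. By (3.5), we also have $1/\rho\le\rho\,\Gamma_\theta(D)$.

Let $\{\varphi_j\}$ be a $\delta$-net as in B2, with each $\varphi_j$ within $\delta$ of some $f_\theta$. Put $\Theta_j=\{\theta:\|f_\theta-\varphi_j\|\le5\delta\}$. Choose $\theta_j\in\Theta_j$ and a bounded $T_j\in\mathcal C_{\theta_j}(D-\eta)$ with

$$\mathbf E_{\theta_j}T_j\ge(1-\rho)\sup_{\theta\in\Theta_j}\Gamma_\theta(D-\eta).$$

Let $R_j$ be obtained from $T_j$ by Lemma 3.2. For large $a$, part (i) and the choice of $\eta$ give $\overline{\mathbf E}_\lambda R_j\le D(\lambda)$. If $\theta\in\Theta_j$, then $\|f_\theta-f_{\theta_j}\|\le\rho^4$. Part (ii) and Lemma 3.1 therefore give

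$$\mathbf E_\theta R_j\ge(1-C\eta)\Gamma_\theta(D)\qquad(\theta\in\Theta_j).\tag{3.7}$$

We select $j$ by Yatracos's method [20]. Let $\hat\jmath$ minimize the largest discrepancy between $\varphi_j$ and the empirical distribution of $X_1,\ldots,X_{n_0}$ over the sets $\{\varphi_i>\varphi_{i'}\}$. Let $\Delta$ be the corresponding discrepancy for $f_\theta$, and let $\varphi_i$ be within $\delta$ of $f_\theta$. The distance between two net points is attained on one of these sets, so $\|\varphi_{\hat\jmath}-\varphi_i\|\le2(\delta+\Delta)$. Hence $\theta\in\Theta_{\hat\jmath}$ whenever $\Delta\le\delta$. By Hoeffding's inequality,

$$\mathbf P_\theta(\theta\notin\Theta_{\hat\jmath})\le2\exp(2\delta^{-s}-2n_0\delta^2)\le\rho.\tag{3.8}$$

Define $N$ by (2.2) with $\tau=\sigma(e^{-c_0a})$. Lemma 2.1 gives (3.1). Combined with (3.7) and (3.8), it gives

$$\mathbf E_\theta N\ge\{(1-\rho)(1-C\eta)-\rho\}\Gamma_\theta(D).$$

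This is the lower bound in (3.2). The upper bound holds because $N\in\mathcal C_\theta(D)$.

Finally, outside an event of probability $2\rho$ we have $N=n_0+R_{\hat\jmath}$ and $\theta\in\Theta_{\hat\jmath}$. Lemma 3.2(iii) then gives $\mathbf P_\theta(N>x\Gamma_\theta(D))\ge e^{-x}-o(1)$. Along any sequence of values of $(a,\theta,D)$ with $a\to\infty$, every weak limit of $N/\Gamma_\theta(D)$ thus dominates the standard exponential distribution. It also has mean at most one, so it equals that distribution. $\square$

3.2. *Sharpness of the assumptions.* Assumption B3 follows from the conclusions of Theorem 3.1 whenever $\inf_\theta\Gamma_\theta(D)/a\to\infty$. Indeed, the event $\{N\le2Ka\}$ then has $\mathbf P_\theta$-probability tending to zero uniformly, and $\mathbf P_\lambda$-probability at least $\frac12$. The other two assumptions are covered by the following examples, in which $\Lambda$ is a single point.

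PROPOSITION 3.2. (i) *Let $\epsilon(a)\downarrow0$. There is a model with compact $\Theta\subset\mathbb R$ that satisfies* B1, B3 *and Assumptions* A1 *and* A2 *of* [11], *and has the following property. For every family $N(a)$ with delay at most $a$, there is a $\theta$ such that*

$$\log\mathbf E_\theta N(a)\le\log\Gamma_\theta(a)-a\,\epsilon(a)$$

*along a sequence $a\to\infty$.*

(ii) *Let $\omega(t)\uparrow\infty$. There is a model that satisfies* B2, B3 *and $\psi(t)\le\omega(t)t^{-2}$ for large $t$, in which every family with delay at most $a$ has $\liminf_{a\to\infty}\mathbf E_\theta N(a)/\Gamma_\theta(a)=0$ for some $\theta$.*

Thus, under the hypotheses of Theorem 3.1 of [11] alone, its first-order conclusion cannot be given any rate. The exponent 2 in B1 is also best possible.

PROOF. Take positive $w_l$, numbers $t_l\ge1$ and $a_l\to\infty$, with $w_1=\frac14$, $t_1=1$ and $\sum w_lt_l\le\frac12$. Put $J_l=\lceil e^{3a_l}\rceil$. The sample space consists of a point $0$ and the triples $(l,j,\pm)$ with $l\ge1$ and $1\le j\le J_l$. We call $l$ the level of a triple.

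The post-change density $g$ gives mass $w_l/(2J_l)$ to each triple of level $l$. The parameter is an array of signs $\theta=(\theta_{lj})$. Let $f_\theta=e^{-t_l}g$ at $(l,j,\theta_{lj})$ and $f_\theta=e^{-2t_l}g$ at $(l,j,-\theta_{lj})$. Both densities put their remaining mass at $0$.

The information number $I$ does not depend on $\theta$. It lies in $[i_0,1]$ for an absolute constant $i_0>0$, by Pinsker's inequality applied to level 1. The indicator of level 1 verifies B3, and $\psi(t)\le\sum_{l:2t_l>t}w_l$ is integrable.

Let $\bar f$ be the average of $f_\theta$ over the signs of level $l$. Its information number is $I-\Delta_l$, where $\Delta_l=w_l\log\cosh(t_l/2)$. The bounds just given for B3 and $\psi$ also cover these averages. So (3.6) yields $\Gamma_\theta(a)\le Ce^{Ia}$ and $\mathbf E_{\bar f}N(a)\le Ce^{(I-\Delta_l)a}$.

Put $a=a_l$ and $n=\lceil e^{(I-\Delta_l/2)a}\rceil$. By (1.3),

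$$\mathbf E_\theta N(a)\le n+Ce^{Ia}\,\mathbf P_\theta(N(a)>n).$$

Give the signs independent fair distributions. After averaging over level $l$, the first $n$ observations can be coupled with a sample from $\bar f$ unless two of them share a pair $(l,j)$. This has probability at most $n^2/J_l$. By Markov's inequality, the average of $\mathbf P_\theta(N(a)>n)$ is therefore at most $Ce^{(I-\Delta_l)a}/n+n^2/J_l$.

So the average of $\mathbf E_\theta N(a_l)$ is at most $Ce^{(I-\Delta_l/2)a_l}$. By Fatou's lemma, some $\theta$ satisfies

$$\log\mathbf E_\theta N(a_l)\le(I-\Delta_l/2)a_l+O(1)\quad\text{along a subsequence.}\tag{3.9}$$

For (i), take $t_l=1$ and $w_l=2^{-l-1}$. Choose $a_l$ with $\epsilon(a_l)\le\Delta_l/4$ and $a_l\Delta_l\to\infty$. The log-likelihood ratios are bounded, so B1 holds, and (1.1) and (1.2) give $\log\Gamma_\theta(a)\ge Ia-C$. Comparison with (3.9) proves the inequality. Identify $\Theta$ with the Cantor set. Each $f_\theta(x)$ depends on at most one sign, so the continuity requirement in A2 follows by bounded convergence. The rest of A1 and A2 is immediate.

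For (ii), take $w_l=2^lt_l^{-2}$ for $l\ge2$, and $a_l=Ht_l$ with $H=100/i_0$. Let $t_l$ increase so quickly that, for large $l$,

$$w_{l+1}\le w_l/2,\qquad t_l\sum_{i>l}w_it_i\le1,\qquad\omega(t_{l-1})\ge2^{l+3}.$$

For $2t_{l-1}\le t<2t_l$ we then have $\psi(t)\le2w_l\le\omega(t)t^{-2}$. If $l$ is the last level with $e^{-t_l}>\delta$, the signs up to level $l$ determine $f_\theta$ to within $\delta$. There are at most $C\delta^{-3H}$ such signs, so B2 holds.

Apply (1.2) to the variable $Y$ that equals $\log(g/f_\theta)$ at $0$ and on the levels up to $l$, and equals zero elsewhere. It satisfies $\mathbf E_\theta e^Y\le1$. Under $g$ its mean is $I-O(1/a_l)\ge i_0/2$, and $\mathbf E(Y^+)^2\le2^{l+3}$. By (1.1),

$$\log\Gamma_\theta(a_l)\ge Ia_l-2^{l+4}/i_0-O(1).$$

On the other hand, $a_l\Delta_l/2\ge H2^l/6$ for large $l$. Since $H/6>16/i_0$, (3.9) completes the proof. $\square$

**4. Exponential families.** Let $f_\xi(x)=\exp(\xi\cdot x-b(\xi))$ be a minimal $d$-parameter exponential family. Let $\Theta$ and $\Lambda$ be disjoint compact subsets of the interior $\Omega$ of its natural parameter space, and let $g_\lambda=f_\lambda$.

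Assumptions B1–B3 hold in this setting. First, $\mathbf E_\lambda(f_\lambda/f_\theta)^c$ is bounded for small $c$, so $\psi(t)\le Ce^{-ct}$. Second, $I(\xi,\xi')\le C|\xi-\xi'|^2$ on compact sets, which gives B2 by Pinsker's inequality. Third, the sample mean separates the disjoint compact sets $\nabla b(\Theta)$ and $\nabla b(\Lambda)$, which gives B3.

Let $Q_j$ be the cubes of a grid of side $a^{-1/2}$ that meet $\Lambda$, and put

$$\beta_j=\inf_{\lambda\in Q_j\cap\Lambda}D(\lambda)I(\lambda,\theta),\qquad\Sigma_\theta(D)=\sum_je^{-\beta_j}.$$

THEOREM 4.1. *Fix $K\ge1$. For all large $a$, all $\theta$, and all budgets with values in $[a/K,Ka]$,*

$$c\le\Gamma_\theta(D)\,\Sigma_\theta(D)\le C.$$

PROOF. By (3.6) it suffices to show that $c\Sigma\le\alpha_\theta(D)\le C\Sigma$, where $\Sigma=\Sigma_\theta(D)$. Choose $\lambda_j\in Q_j\cap\Lambda$ with $D(\lambda_j)I(\lambda_j,\theta)\le\beta_j+1$. Let $L_j(n)$ be the likelihood ratio of $\lambda_j$ to $\theta$ based on $n$ observations. Let $I_0>0$ and $I_1$ be the minimum and maximum of $I$ on $\Lambda\times\Theta$.

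For the upper bound, stop as soon as $\log L_j(n)\ge\beta_j-c_1$ for some $j$. The error probability is at most $e^{c_1}\Sigma$. For $\lambda\in Q_j\cap\Lambda$, the increments of $\log L_j$ have bounded second moments and mean $I(\lambda,\theta)-I(\lambda,\lambda_j)\ge I(\lambda,\theta)-C/a$. By (1.2), the expected sample size is at most

$$\frac{D(\lambda)I(\lambda,\theta)-c_1+C}{I(\lambda,\theta)-C/a}.$$

This is at most $D(\lambda)$ if the constant $c_1$ is large enough.

For the lower bound, let $\tau$ meet the budget and put $\alpha=\mathbf P_\theta(\tau<\infty)$. Since $\Sigma\le Ca^{d/2}e^{-I_0a/K}$, we may assume that $\alpha\le e^{-I_0a/(2K)}$. Put $w_j=e^{-\beta_j}/\Sigma$. For any $\mathcal F_\tau$-measurable probability vector $(r_j)$,

$$\alpha=\sum_jw_j\mathbf E_{\lambda_j}\frac{r_j}{w_jL_j(\tau)}.$$

Jensen's inequality and Wald's identity give

$$\log\alpha\ge\log\Sigma-1-\sum_jw_j\mathbf E_{\lambda_j}\log(1/r_j).\tag{4.1}$$

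Let $n=\lfloor I_0a/(4K(I_1+1))\rfloor$, and let $\bar X$ be the mean of the first $n$ observations. On $\{\tau<n\}$ take $r$ uniform. Otherwise take $r_j$ proportional to

$$(1+\sqrt a\,|\bar X-\nabla b(\lambda_j)|)^{-d-1}.$$

These weights have a bounded sum, because $|\nabla b(\lambda)-\nabla b(\lambda')|\ge c|\lambda-\lambda'|$ on $\Lambda$ and each cube supplies one point. By Chebyshev's inequality and a change of measure,

$$\mathbf P_{\lambda_j}(\tau<n)\le C/n+\alpha e^{(I_1+1)n}\le C/a.$$

Since $\mathbf E_{\lambda_j}\sqrt a\,|\bar X-\nabla b(\lambda_j)|\le C$, we obtain $\mathbf E_{\lambda_j}\log(1/r_j)\le C+C(\log a)/a$. Now (4.1) gives $\alpha\ge c\Sigma$. $\square$

We can now replace the first-order conclusion of [11] by an expansion with bounded remainder.

COROLLARY 4.1. *Let $q$ be positive and continuous on $\Lambda$, and let $p(\theta)=\min_\lambda I(\lambda,\theta)/q(\lambda)$. For large $a$ there are procedures $N(a)$ with $\overline{\mathbf E}_\lambda N(a)\le a/q(\lambda)$ for all $\lambda$. They maximize every $\mathbf E_\theta N$ under these constraints up to a factor $1-O(e^{-ca})$, and*

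$$ap(\theta)-\tfrac d2\log a-C\le\log\mathbf E_\theta N(a)\le ap(\theta)+C.$$

*Suppose further that, for a given $\theta$, the set $\Lambda_\theta$ of minimizers meets a number of cubes of exact order $a^{d_\theta/2}$, and that $I(\lambda,\theta)/q(\lambda)-p(\theta)\ge c\operatorname{dist}(\lambda,\Lambda_\theta)^2$ on $\Lambda$. Then*

$$\log\mathbf E_\theta N(a)=ap(\theta)-\tfrac{d_\theta}2\log a+O(1).$$

PROOF. Apply Theorems 3.1 and 4.1 with $D=a/q$. There are $O(a^{d/2})$ cubes, and $\min_j\beta_j=ap(\theta)$. This gives the first display.

For the second, consider the cubes whose distance from $\Lambda_\theta$ lies in $[ia^{-1/2},(i+1)a^{-1/2})$. There are $O((1+i)^da^{d_\theta/2})$ of them, and each contributes at most $e^{-ap(\theta)-ci^2}$ to $\Sigma_\theta(D)$. Each cube meeting $\Lambda_\theta$ contributes exactly $e^{-ap(\theta)}$. Sum over $i$. $\square$

In particular, there is no logarithmic term when the minimizer is unique and nondegenerate. The term $\frac12\log a$ for $d=d_\theta=1$ corresponds to the one in Pollak's theory of mixture tests [15].

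The next corollary removes compactness, which Section 4 of [11] does only in a normal example.

COROLLARY 4.2. *Let $\Theta$ and $\Lambda$ be disjoint $\sigma$-compact subsets of $\Omega$. Let $q$ be positive and continuous on $\Lambda$, and let $p(\theta)=\inf_\lambda I(\lambda,\theta)/q(\lambda)$. There is a family $N(a)$ such that, for each fixed $\theta$ and $\lambda$ and all large $a$,*

$$\overline{\mathbf E}_\lambda N(a)\le a/q(\lambda),\qquad\log\mathbf E_\theta N(a)\ge ap(\theta)-(\tfrac d2+o(1))\log a.$$

PROOF. Exhaust $\Theta$ and $\Lambda$ by increasing compact sets $\Theta^i$ and $\Lambda^i$. Restricting $\lambda$ to $\Lambda^i$ can only increase $p$. Apply Corollary 4.1 to the $i$th pair, with $i=i(a)\to\infty$ so slowly that its conclusions hold with $C=o(\log a)$. $\square$

PROOF OF THEOREM 2.2(iii). Moustakides [13] proved that a CUSUM procedure has the smallest worst case delay among procedures whose mean time to false alarm is at least its own. This extends to randomized procedures, by conditioning on $U_0$ and adjoining $U_n$ to $X_n$. In the absence of atoms, the mean time to false alarm of $T_{\rm CM}(\theta',B)$ is continuous in $B>0$. Hence $\mathbf E_{\theta'}T_{\rm CM}(\theta',B(\theta'))=\Gamma_{\theta'}(a)$.

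Let $\theta,\theta'\in\Theta$ satisfy $\theta\le\theta'\le\theta+3a^{-\kappa}$. By stochastic ordering,

$$\mathbf E_\theta T_{\rm CM}(\theta',B(\theta'))\ge\Gamma_{\theta'}(a).$$

Put $\rho=a^{-\kappa/5}$ and $\eta=2a^2\{\psi(\log(1/\rho))+3\rho\}$. Since $\psi$ decays exponentially, $\eta\to0$ if $\kappa$ is large. Also $\|f_\theta-f_{\theta'}\|\le\rho^4$ for large $a$.

Apply Lemma 3.2, with the roles of $\theta$ and $\theta'$ exchanged, to a nearly optimal member of $\mathcal C_\theta(a-\eta)$. With Lemma 3.1 this gives $\Gamma_{\theta'}(a)\ge(1-o(1))\Gamma_\theta(a)$, uniformly. The claim now follows from (2.1), (2.3) and Lemma 2.1. $\square$

**5. Proof of Proposition 3.1.** We turn $T$ into a test by starting it from a simulated history and discounting alarms that do not point to a change at the start of the real data. To gain time, we also simulate the first post-change observation.

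We begin with weights for the possible change-points. Put $v_i=v(X_i,\ldots,X_{i+k-1})$, and let $V_n=v_{n-k}+v_{n-2k}+\cdots$, the sum being over positive indices. For $1\le n\le T$ define

$$r(n)=\frac1k\,\frac{e^{-V_n}}{\sum_{j\le T,\ j\equiv n\ (\mathrm{mod}\ k)}e^{-V_j}}.$$

These weights are $\mathcal F_T$-measurable and sum to at most one.

A *trial with input $y$* is defined as follows. Draw $\nu$ with $\mathbf P(\nu=n)=\mathbf P_\theta(T\ge n)/m$. Simulate a history of length $\nu-1$ from $\mathbf P_\theta(\cdot\mid T\ge\nu)$. Feed $T$ this history, then $y$, and then the real observations. The trial ends after $S=T-\nu\ge0$ real observations. Its *score* is $r=r(\nu)$, computed from the sequence fed to $T$.

LEMMA 5.1. *If $y$ and the real observations are i.i.d. with density $f_\theta$, then $\mathbf Er\le1/m$. If they are i.i.d. with density $g_\lambda$, then*

$$\mathbf ES\le D(\lambda)-1,\qquad\mathbf E(1/r)\le k\,\frac{1+h}{1-h}.$$

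PROOF. In the first case, $\mathbf Er=m^{-1}\mathbf E_\theta\sum_{n\le T}r(n)\le1/m$. In the second case, the bound on $\mathbf ES$ is the delay bound for $T$.

To bound $1/r$, put $Y_n=\sum_{j<n,\ j\equiv n\ (\mathrm{mod}\ k)}e^{V_n-V_j}$. Then

$$\frac1{kr}\le1+Y_\nu+\sum_{i\ge1}\exp(-v_\nu-v_{\nu+k}-\cdots-v_{\nu+(i-1)k}).$$

By (3.3), the last sum has mean at most $h/(1-h)$.

We have $Y_n=0$ for $n\le k$, and $Y_{n+k}=e^{v_n}(1+Y_n)$. Both $Y_n$ and $\{T\ge n\}$ are $\mathcal F_{n-1}$-measurable, and $v_n$ is independent of $\mathcal F_{n-1}$. Therefore

$$m\,\mathbf EY_\nu=\mathbf E_\theta\sum_{n\le T}Y_n\le\mathbf E_\theta\sum_{n\le T}Y_{n+k}\le hm(1+\mathbf EY_\nu).$$

These quantities are finite because $T$ and $v$ are bounded. Hence $\mathbf EY_\nu\le h/(1-h)$, which proves the lemma. $\square$

The input cannot be drawn from $g_\lambda$, since $\lambda$ is unknown. We therefore run many trials, using the Poisson representation of one distribution by samples from another (see Li and El Gamal [6] and, for Poisson processes, [3]).

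PROOF OF PROPOSITION 3.1. Simulate a Poisson process of points $(y,t)$ in $\mathcal X\times(0,\infty)$ with intensity $f_\theta(y)\mu(dy)\,dt$. For each point, run a trial with input $y$, using independent random numbers and the same real observations. When the trial ends, apply $\sigma(Ar/(1+t)^2)$ to the subsequent observations. Let $\tau_0\ge0$ be the first time at which one of these confirmation tests stops.

By (3.4), Campbell's formula and Lemma 5.1,

$$\mathbf P_\theta(\tau_0<\infty)\le\int_0^\infty\frac{A}{m(1+t)^2}\,dt=\frac Am.\tag{5.1}$$

Now fix $\lambda$ and put $L=g_\lambda/f_\theta$. Since $\psi(t)\to0$, the measure with density $g_\lambda$ is absolutely continuous with respect to that with density $f_\theta$. By the mapping theorem, the points $(y,t/L(y))$ with $L(y)>0$ form a Poisson process with intensity $g_\lambda(y)\mu(dy)\,dt$.

Consider the point that minimizes $t/L(y)$. Its input $y$ has density $g_\lambda$, and $t=L(y)\zeta$, where $\zeta$ is a standard exponential variable independent of $y$. The choice of this point depends only on the Poisson process. So under $\mathbf P_\lambda$, the second part of Lemma 5.1 applies to its trial. Put

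$$W=\log(1/r)+2\log(1+t)\le\log(1/r)+2\log2+2\log^+L(y)+2\log^+\zeta.$$

The variables $W$ are nonnegative and uniformly integrable over all $\theta$, $\lambda$, $D$ and $T$. This follows from Lemma 5.1 for the first term, and from the integrability of $\psi$ for the third.

The confirmation test of this point is $\sigma(Ae^{-W})$, and it uses fresh observations. By (3.4), its expected length is at most $C\,\mathbf E[1+W;W>\log A]$. Choose $A\ge1$ so large that this is always at most $\frac12$. Then

$$\mathbf E_\lambda\tau_0\le\mathbf ES+\tfrac12\le D(\lambda)-\tfrac12.$$

Finally, put $\tau=\max(\tau_0,1)$. The event $\{\tau_0=0\}$ does not involve the observations, so by (5.1) it has probability at most $A/m\le\frac14$. Hence $\mathbf E_\lambda\tau\le D(\lambda)-\frac14$ for every $\lambda$, and $\mathbf P_\theta(\tau<\infty)\le A/m$. $\square$
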